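\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.45cm]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{propn}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\cind}{\operatorname{c-ind}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\ladm}{\mathrm{ladm}}
\newcommand{\Rep}{\mathfrak{Rep}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bbF}{\mathbb{F}}
\newcommand{\bbN}{\mathbb{N}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cI}{\mathcal{I}}
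\newcommand{\cO}{\mathcal{O}}
\newcommand{\step}[1]{\vspace{5pt}\textit{Step #1.}}

\begin{document}

\title{Non-closure of locally admissible representations under extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $F \neq \bbQ_p$ be a finite extension of $\bbQ_p$, and let $G$ be a split connected reductive group over $F$ other than a torus. We prove that an extension of two locally admissible mod $p$ representations of $G$ need not be locally admissible. Thus the Ext groups of the locally admissible and smooth categories differ already in degree one. This answers a question of Emerton in the negative for all such groups, in contrast with a theorem of Pa\v{s}k\=unas for $\GL_2(\bbQ_p)$. The prime $p$ and the coefficient field are arbitrary. For $\PGL_2(F)$ we determine exactly which irreducible admissible representations have the same Ext groups in both categories.
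\end{abstract}

\maketitle

\section{Introduction}

Let $F$ be a finite extension of $\bbQ_p$, let $G$ be the group of $F$-points of a connected reductive $F$-group $\bG$, and let $k$ be a field of characteristic $p$. To do homological algebra with admissible representations, Emerton \cite{Em1} introduced the full subcategory $\Rep_k^{\ladm}(G)$ of the category $\Rep_k(G)$ of smooth representations whose objects are the \emph{locally admissible} representations, that is, the unions of admissible ones. It is abelian with enough injectives, and it is the setting for derived ordinary parts \cite{Em2} and for the block theory of \cite{Pas13}. Two locally admissible representations $\pi$ and $V$ therefore have two families of Ext groups, related by maps
\begin{equation}\label{comp}
\Ext^i_{G,\ladm}(\pi,V) \longrightarrow \Ext^i_G(\pi,V).
\end{equation}
The question of whether these maps are isomorphisms goes back to \cite[\S 3.7]{Em2}.

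The answer is yes for $\GL_2(\bbQ_p)$ with a fixed central character \cite[\S 5]{Pas13} and for $\SL_2(\bbQ_p)$ \cite[Cor. 3.3]{Koz22}, apart from restrictions on small primes. In both cases injective locally admissible representations stay injective in the smooth category. For $\GL_2(F)$, Emerton--Pa\v{s}k\=unas \cite{EP} proved the weaker statement that they stay injective over compact open subgroups. More recently, Hoff--Meier--Spie{\ss} \cite{HMS} proved a version of Emerton's conjecture on derived ordinary parts by working in the smooth category in place of the locally admissible one.

In this note we show that \eqref{comp} fails to be surjective for $i = 1$ whenever $F \neq \bbQ_p$ and $\bG$ is split and not a torus. The same holds for many non-split groups, including some over $\bbQ_p$. More precisely, we construct an exact sequence
\[
0 \longrightarrow V^{\oplus \bbN} \longrightarrow E \longrightarrow W \longrightarrow 0
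\]
in which $V$ and $W$ are admissible but $E$ is not locally admissible. Over large algebraically closed fields, $V$ and $W$ can both be taken irreducible (Theorem \ref{mainthm}). It follows that the derived category of $\Rep^{\ladm}_k(G)$ is not a full subcategory of that of $\Rep_k(G)$ (Theorem \ref{thm:nonfull}). For $\PGL_2(F)$ with $F \neq \bbQ_p$, an irreducible admissible $\pi$ makes \eqref{comp} bijective for all $i$ and $V$ precisely when it is not supersingular (Corollary \ref{cor:pgl2}).

The strategy is that of Kozio{\l} \cite{Koz26}. He carries the non-admissible irreducible representations of \cite{GLS}, \cite{LS} and \cite{Hua} from a Levi subgroup of semisimple rank one to $G$ by parabolic induction, and uses their non-admissibility to rule out an equivalence of categories. We need a different input in rank one, namely a finitely generated non-admissible representation assembled from two locally admissible pieces. We obtain it from the theorem of Schraen and Wu that supersingular representations are not finitely presented. Our gluing of injective envelopes along the tree comes from \cite{Pas04}, \cite{BP} and \cite{EP}. The idea of twisting the gluing by infinitely many scalars comes from \cite{Le} and \cite{GLS}, although here the scalars are indeterminates and we differentiate with respect to them.

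\section{Notation and recollections}\label{sec:recoll}

All representations are smooth and defined over $k$. We say that $\bG$ satisfies $(*)$ if the following holds.
\begin{itemize}
\item[$(*)$] There is a parabolic $F$-subgroup $\mathbf{P} = \mathbf{M}\mathbf{N}$ such that the adjoint group of $\mathbf{M}$ has a simple factor $\operatorname{Res}_{L/F}\PGL_2$, where $L/F$ is finite and $L \neq \bbQ_p$.
\end{itemize}
If $F \neq \bbQ_p$ and $\bG$ is split and not a torus, then $(*)$ holds with $L = F$: take the Levi subgroup attached to one simple root. It also holds for the quasi-split unitary groups in at least four variables over any $F$. Italic letters denote groups of $F$-points.

We use the following standard facts.
\begin{itemize}[label=$\diamond$]
\item A representation $V$ is admissible if and only if $V^U$ is finite-dimensional for one open pro-$p$ subgroup $U$, if and only if its linear dual is finitely generated over the noetherian ring $k[[U]]$. Admissible representations form a Serre subcategory and satisfy the descending chain condition, and $H^1(U,V)$ is finite-dimensional for admissible $V$. See \cite[\S 2.2]{Em1} and \cite[\S\S 3--4]{SS}. A representation is locally admissible if and only if its finitely generated subrepresentations are admissible.

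\item For $V$ admissible and $U$ a fixed open uniform subgroup, let $\delta(V)$ be the Krull dimension, in the sense of Gabriel--Rentschler, of the dual of $V$ as a $k[[U]]$-module. Thus $\delta(V) \geq 0$ if $V \neq 0$. By definition, $\delta(V) \geq n+1$ if $V$ contains an infinite chain $V_0 \subset V_1 \subset \cdots$ with $\delta(V_{i+1}/V_i) \geq n$ for all $i$. The graded ring of $k[[U]]$ is a polynomial ring in $\dim U$ variables \cite[Thm. 7.24]{DDMS}, so $\delta(V) \leq \dim U$.

\item A representation is \emph{finitely presented} if it is the cokernel of a map between finite direct sums of compact inductions of finite-dimensional representations of compact open subgroups. A surjection from a finitely generated representation onto a finitely presented one has finitely generated kernel.

\item (Schraen \cite{Sch} in the quadratic case, Wu \cite[Thm. 1.1]{Wu} in general.) If $k$ is algebraically closed and $L \neq \bbQ_p$, no irreducible supersingular representation of $\GL_2(L)$ with a central character is finitely presented.
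\end{itemize}

Suppose $Y$ has countable dimension and $V$ is admissible, and let $Y^V \subset Y$ be the intersection of the kernels of all maps $Y \to V$. Then there is an embedding
\begin{equation}\label{embed}
Y/Y^V \hookrightarrow V^{\oplus \bbN}.
\end{equation}
Indeed, write $Y$ as the union of finitely generated subrepresentations $0 = Y_0 \subset Y_1 \subset \cdots$. Each $\Hom(Y/Y_{j+1},V)$ has finite codimension in $\Hom(Y/Y_j,V)$. Choose a basis of a complement for every $j$. Every vector of $Y$ is killed by almost all of the chosen maps, and their common kernel is $Y^V$.

We now fix notation in rank one. Let $L$ be any finite extension of $\bbQ_p$, with ring of integers $\cO_L$, uniformizer $\varpi$ and residue field $k_L$ of order $q$. Put $H = \PGL_2(L)$ and $K = \PGL_2(\cO_L)$. Let $I_1 \subset I \subset K$ be the standard pro-$p$-Iwahori and Iwahori subgroups, and put
\[
s = \begin{pmatrix} 0 & 1 \\ 1 & 0 \end{pmatrix}, \qquad \Pi = \begin{pmatrix} 0 & 1 \\ \varpi & 0 \end{pmatrix}, \qquad K' = I \rtimes \langle \Pi \rangle .
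\]
Then $\Pi^2 = 1$ and $H = K *_I K'$. So a representation of $H$ amounts to actions of $K$ and $K'$ which agree on $I$. For any representation $A$, the barycentric subdivision of the Bruhat--Tits tree gives a complex
\[
C(A) = \big[\, \cind_I^H A \longrightarrow \cind_K^H A \oplus \cind_{K'}^H A \,\big]
\]
in homological degrees $1$ and $0$, with $H_1 = 0$ and $H_0 = A$. It yields a natural map
\begin{equation}\label{conn}
\Hom_I(A,B) \longrightarrow \Ext^1_H(A,B) \qquad \text{with kernel } \Hom_K(A,B) + \Hom_{K'}(A,B).
\end{equation}
If $B$ is injective over both $K$ and $K'$, then \eqref{conn} is surjective and $\Ext^i_H(A,B) = 0$ for $i \geq 2$.

Assume that $k$ contains $k_L$. For an irreducible representation $\sigma$ of $K$, the space $\sigma^{I_1}$ is a line, on which $I$ acts by a character $\chi_\sigma$, and every character of $I$ arises this way. There is a unique irreducible $\sigma^{[s]} \not\cong \sigma$ whose character is the $\Pi$-conjugate of $\chi_\sigma$. One has $\dim \sigma \leq q$, and $\dim \sigma^{[s]} = q$ if and only if $\dim \sigma = 1$ (see \cite{Pas04}, \cite{BP}).

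\section{Non-admissible extensions}

We work with $H$ first and pass to $G$ at the end of the section. Up to and including Proposition \ref{prop:isotypic}, the field $k$ is assumed to contain $k_L$. The first lemma describes the relations in a finitely generated representation. Filtrations by distance in the tree appear in \cite{Hu}, and the last assertion is due to Shotton \cite{Sho}.

\begin{lemma}\label{lem:rel}
Let $J \in \{K,K'\}$, let $Z$ be a finite-dimensional representation of $J$, and let $R$ be the kernel of a surjection $\cind_J^H Z \to Q$. Then $R$ is the union of subrepresentations $0 = R_{-1} \subset R_0 \subset R_1 \subset \cdots$ such that
\[
R_n/R_{n-1} \cong \cind_{J_n}^H Z_n
\]
with $J_n \in \{K,K'\}$ and $Z_n$ finite-dimensional. The representation $Q$ is finitely presented if and only if almost all $Z_n$ vanish. In that case every finitely generated subrepresentation of $Q$ is finitely presented.
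\end{lemma}

\begin{proof}
Let $J_n$ alternate between $K$ and $K'$, with $J_0 = J$. Put $M_{-1} = 0$, let $M_0 \subset Q$ be the image of $Z$, and put $M_n = k[J_n] M_{n-1}$ for $n \geq 1$. These spaces are finite-dimensional. Their union is stable under $K$ and $K'$, so it equals $Q$. Hence $C(Q)$ is the increasing union of the subcomplexes
\[
C_n = \big[\, \cind_I^H M_{n-1} \longrightarrow \cind_{J_{n-1}}^H M_{n-1} \oplus \cind_{J_n}^H M_n \,\big], \qquad n \geq 0,
\]
and $H_1(C_n) = 0$ for all $n$. Up to sign, $C_{n+1}/C_n$ is obtained by applying $\cind_{J_{n+1}}^H$ to the surjection
\[
\Ind_I^{J_{n+1}}(M_n/M_{n-1}) \longrightarrow M_{n+1}/M_{n-1}.
\]
Let $Z_{n+1}$ be the kernel of this surjection, and put $Z_0 = \ker(Z \to M_0)$. We have $H_0(C_0) = \cind_J^H M_0$ and exact sequences
\[
0 \longrightarrow \cind_{J_{n+1}}^H Z_{n+1} \longrightarrow H_0(C_n) \longrightarrow H_0(C_{n+1}) \longrightarrow 0 .
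\]
Since $\varinjlim H_0(C_n) = Q$, we may take $R_n = \ker(\cind_J^H Z \to H_0(C_n))$. The representation $R$ is finitely generated if and only if this chain stabilizes, which gives the second assertion.

Suppose $Q$ is finitely presented and $A \subset Q$ is finitely generated. For large $n$ we have $H_0(C_n) = Q$, and $A \cap M_n$ generates $A$. The quotient of $C_n$ by $C_n \cap C(A)$ embeds in $C(Q/A)$, so its $H_1$ vanishes. Therefore $H_0(C_n \cap C(A)) \to Q$ is injective with image $A$, and $A$ is finitely presented.
\end{proof}

For a representation $\Omega$ of $H$, write $\Omega(\sigma)$ for the $\sigma$-isotypic part of its $K$-socle. We call an admissible $\Omega$ \emph{adapted} if it has the following two properties.
\begin{enumerate}[label=(A\arabic*)]
\item For $J \in \{K,K'\}$, the restriction $\Omega|_J$ is injective and contains every irreducible representation of $J$.
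\item For every $\sigma$, the element $\Pi$ maps $\Omega(\sigma)^{I_1}$ into $\Omega(\sigma^{[s]})^{I_1}$.
\end{enumerate}
Both properties are preserved by extension of scalars. By Frobenius reciprocity, (A1) implies that for $J \in \{K,K'\}$ and $Z \neq 0$ finite-dimensional,
\begin{equation}\label{cind}
\Hom_H(\cind_J^H Z,\Omega) \neq 0 \qquad\text{and}\qquad \Ext^1_H(\cind_J^H Z,\Omega) = 0.
\end{equation}
The next lemma is a variant of the constructions in \cite{Pas04} and \cite{EP}.

\begin{lemma}\label{lem:glue}
\begin{enumerate}[label=(\roman*)]
\item Adapted representations exist.
\item Let $\{J,J'\} = \{K,K'\}$, and let $A$ and $B$ be admissible representations of $J$ and $J'$, with an $I$-equivariant inclusion $A \subset B$. Then there are an admissible representation $\Omega'$ of $H$, injective over $K$ and $K'$, and a $J'$-equivariant embedding $B \to \Omega'$ whose restriction to $A$ is $J$-equivariant.
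\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $S$ be a $K$-injective envelope of the direct sum of all irreducible representations of $K$. The multiplicity of a character $\chi$ of $I$ in $S^{I_1}$ is the length of $\Ind_I^K \chi$, which does not change when $\chi$ is conjugated by $\Pi$. Since $S|_I$ is an injective envelope of $S^{I_1}$, there is a linear bijection $\theta : S \to S$ such that $\theta(ix) = \Pi i \Pi^{-1}\theta(x)$ for $i \in I$, and $\theta(\sigma^{I_1}) = (\sigma^{[s]})^{I_1}$ for every $\sigma$. Let $\Pi$ act on $\Omega = S \oplus S$ by $(x,y) \mapsto (\theta^{-1}y, \theta x)$. This defines an action of $H$ satisfying (A2). We have $\Omega|_{K'} \cong \Ind_I^{K'} S$, and $S$ contains every character of $I$, so (A1) holds too.

(ii) Let $\Omega$ be adapted. For large $r$ there are embeddings $a : A \to \Omega^r$ and $b : B \to \Omega^r$, equivariant for $J$ and $J'$ respectively. Both $a$ and $b|_A$ extend to $I$-embeddings of an injective envelope of $A|_I$. The complements of the two images are injective and have isomorphic socles, so they are isomorphic. Hence $gb|_A = a$ for some $I$-automorphism $g$ of $\Omega^r$. Let $\Omega'$ be $\Omega^r$ with the action of $J'$ conjugated by $g$, and use the embedding $gb$.
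\end{proof}

\begin{propn}\label{prop:fp}
Let $W$ be a finitely generated admissible representation of $H$. Every extension of $W$ by a locally admissible representation is locally admissible if and only if $W$ is finitely presented.
\end{propn}

\begin{proof}
Suppose $W$ is finitely presented and $0 \to V \to E \to W \to 0$ is exact with $V$ locally admissible. If $E' \subset E$ is finitely generated and maps onto $W$, then $E' \cap V$ is finitely generated, hence admissible. So $E'$ is admissible, and $E$ is the union of such $E'$. We prove the converse in two steps.

\step{1} We show that if $X$ is finitely presented and $0 \neq y \in X$, then some map from $X$ to an admissible representation does not kill $y$. Run the proof of Lemma \ref{lem:rel} with $Q = X$, and choose $n$ such that $H_0(C_n) = X$ and $y \in M_n$. Lemma \ref{lem:glue}(ii) applied to $M_{n-1} \subset M_n$ gives a map $H_0(C_n) \to \Omega'$ which is injective on $M_n$.

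\step{2} Suppose $W$ is not finitely presented. Write $W = X/R$ with $X = \cind_K^H Z$, and filter $R$ as in Lemma \ref{lem:rel}. Infinitely many $Z_n$ are nonzero, and a nonzero representation compactly induced from $K$ or $K'$ is not admissible. Hence no quotient $R/R_n$ is admissible.

We construct recursively admissible representations $\Omega_j$, maps $f_j : R \to \Omega_j$ and vectors $y_j \in R$ such that
\[
f_j(R_j) = 0, \qquad f_j(y_j) \neq 0, \qquad f_i(y_j) = 0 \text{ for } i \neq j.
\]
Given these for all indices below $j$, choose $n \geq j$ with $y_1, \dots, y_{j-1} \in R_n$. The common kernel $R'$ of $f_1, \dots, f_{j-1}$ has admissible quotient $R/R'$, so $R' \not\subset R_n$. Choose $y_j \in R' \smallsetminus R_n$. Step 1 applied to $X/R_n$ provides $\Omega_j$ and $f_j$.

Together the $f_j$ define a map $R \to \bigoplus_j \Omega_j$. Its image meets every summand nontrivially, so it is not admissible. The pushout of $0 \to R \to X \to W \to 0$ along this map is an extension of $W$ by $\bigoplus_j \Omega_j$, in which the image of $X$ is finitely generated and not admissible.
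\end{proof}

The proof just given uses infinitely many different representations $\Omega_j$. We next show that copies of a single one suffice. \emph{From now on in this section, $L \neq \bbQ_p$.}

\begin{lemma}\label{lem:ext}
Let $\Omega$ be adapted and let $Q$ be admissible with $\Hom_H(Q,\Omega) \neq 0$. Then $\Ext^1_H(Q,\Omega)$ is infinite-dimensional, and $Q$ is not finitely presented.
\end{lemma}

\begin{proof}
We proceed in three steps.

\step{1} We show that no nonzero subrepresentation of $\Omega$ is finitely presented. We may extend scalars and assume $k$ algebraically closed. By the last assertion of Lemma \ref{lem:rel} and the theorem of Schraen and Wu, it suffices to show that every irreducible $\pi \subset \Omega$ is supersingular.

By (A2), the $K$-socle of $\pi$ contains some $\sigma$ with $\dim \sigma > 1$. Let $v$ span $\sigma^{I_1}$. By the formula for the Hecke operator $T$ of Barthel--Livn\'e (\cite{BL}; see also \cite[\S 2]{Wu}), the surjection $\cind_K^H \sigma \to \pi$ kills the image of $T$ if and only if the vector
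\[
\sum_{\lambda \in k_L} \begin{pmatrix} \varpi & [\lambda] \\ 0 & 1 \end{pmatrix} v = \sum_{\lambda \in k_L} \begin{pmatrix} 1 & [\lambda] \\ 0 & 1 \end{pmatrix} s \Pi v
\]
vanishes. By (A2), $s\Pi v$ lies in a direct sum of copies of $\sigma^{[s]}$, and $\dim \sigma^{[s]} < q$. The sum of the elements of a $p$-group of order $q$ kills every module of dimension less than $q$, since a vector it does not kill generates a free module. So the vector vanishes and $\pi$ is supersingular.

\step{2} Suppose $Q = \pi$ is an irreducible subrepresentation of $\Omega$. Write $\pi = X/R$ with $X = \cind_K^H Z$. By Step 1, infinitely many of the $Z_n$ in Lemma \ref{lem:rel} are nonzero. By \eqref{cind}, the restriction map $\Hom_H(R_n,\Omega) \to \Hom_H(R_{n-1},\Omega)$ is surjective, with nonzero kernel when $Z_n \neq 0$. So $\Hom_H(R,\Omega)$ is infinite-dimensional. As $\Hom_H(X,\Omega)$ is finite-dimensional, $\Ext^1_H(\pi,\Omega)$ is infinite-dimensional.

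\step{3} In general, let $Q_0 \subsetneq Q$ be the largest subrepresentation with $\Hom_H(Q_0,\Omega) = 0$. Choose $Q_1 \supset Q_0$ such that $\pi = Q_1/Q_0$ is irreducible. By maximality $Q_1$ has a nonzero map to $\Omega$, so $\pi$ embeds in $\Omega$. Since $\Hom_H(Q_0,\Omega)$ and $\Ext^2_H(Q/Q_1,\Omega)$ vanish, we have
\[
\Ext^1_H(\pi,\Omega) \hookrightarrow \Ext^1_H(Q_1,\Omega) \twoheadleftarrow \Ext^1_H(Q,\Omega).
\]
Step 2 now gives the first assertion. If $Q$ were the quotient of some $\cind_K^H Z$ by a finitely generated $R$, then by \eqref{cind} the space $\Ext^1_H(Q,\Omega)$ would be a quotient of the finite-dimensional space $\Hom_H(R,\Omega)$. This gives the second.
\end{proof}

\begin{propn}\label{prop:isotypic}
Let $\Omega$ be adapted. There is an admissible representation $W$ of $H$ which has an extension by $\Omega^{\oplus \bbN}$ that is not locally admissible.
\end{propn}

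\begin{proof}
The idea is to pass repeatedly to the common kernel of all maps to $\Omega$. If the resulting quotients stayed admissible, their Krull dimensions would grow without bound.

\step{1} Let $\cC_0$ be the class of representations $\cind_J^H Z$, with $J \in \{K,K'\}$ and $Z \neq 0$ finite-dimensional. Let $\cC_{n+1}$ be the class of representations $Y$ which are the union of an infinite chain $0 = Y_0 \subset Y_1 \subset \cdots$ with $Y_{i+1}/Y_i \in \cC_n$ for all $i$. In that case each $Y/Y_i$ also lies in $\cC_{n+1}$.

We have $\Ext^1_H(Y,\Omega) = 0$ for all $Y \in \cC_n$. For $n = 0$ this is \eqref{cind}. The inductive step holds because a splitting of an extension over $Y_i$ extends over $Y_{i+1}$ when $\Ext^1_H(Y_{i+1}/Y_i,\Omega) = 0$.

\step{2} Let $Y \in \cC_n$, and let $\phi : Y \to Q$ be a surjection onto an admissible representation through which every map $Y \to \Omega$ factors. We claim that $\delta(Q) \geq n$ and $\ker \phi \in \cC_{n+1}$.

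If $n = 0$, then $\Hom_H(Q,\Omega) \neq 0$ by \eqref{cind}. So $Q$ is nonzero, and it is not finitely presented by Lemma \ref{lem:ext}. Lemma \ref{lem:rel} then shows that $\ker \phi \in \cC_1$.

Now let $n \geq 1$, and let $(Y_i)$ be a chain as in Step 1. Consider the surjection
\[
\phi_i : Y_{i+1}/Y_i \longrightarrow \phi(Y_{i+1})/\phi(Y_i), \qquad \ker \phi_i \cong (Y_{i+1} \cap \ker\phi)/(Y_i \cap \ker\phi).
\]
Every map $Y_{i+1}/Y_i \to \Omega$ extends to $Y/Y_i$, because $\Ext^1_H(Y/Y_{i+1},\Omega) = 0$. The extension kills $\ker\phi$, so the original map factors through $\phi_i$. By induction, $\delta(\phi(Y_{i+1})/\phi(Y_i)) \geq n-1$ and $\ker \phi_i \in \cC_n$ for all $i$. The claim follows.

\step{3} Put $X = X_0 = \cind_K^H k$ and $X_{n+1} = X_n^\Omega$, in the notation of \eqref{embed}. Suppose that $X/X_n$ is admissible for every $n$. Then Step 2 shows inductively that $X_n \in \cC_n$ and $\delta(X_n/X_{n+1}) \geq n$. This is impossible for $n > 3[L:\bbQ_p]$.

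Hence there is an $n$ for which $W = X/X_n$ is admissible and the finitely generated representation $X/X_{n+1}$ is not. By \eqref{embed}, $X_n/X_{n+1}$ embeds in $\Omega^{\oplus \bbN}$. Pushing out $X/X_{n+1}$ along this embedding gives the required extension.
\end{proof}

To obtain examples built from irreducible representations, we use a criterion valid for any $G$ and any $k$.

\begin{lemma}\label{lem:crit}
Let $V$ and $W$ be admissible representations of $G$ of finite length. Some extension of $W$ by $V^{\oplus\bbN}$ fails to be locally admissible if and only if $\Ext^1_G(W,V)$ is infinite-dimensional.
\end{lemma}

\begin{proof}
Write $W = X/R$, where $X$ is a finite direct sum of copies of $\cind_U^G k$ for an open pro-$p$ subgroup $U$. Both $\Hom_G(X,V)$ and $\Ext^1_G(X,V)$ are finite-dimensional. So $\Ext^1_G(W,V)$ is infinite-dimensional if and only if $\Hom_G(R,V)$ is.

Suppose this is the case. Then $R/R^V$ has infinite length. By \eqref{embed} it embeds in $V^{\oplus\bbN}$, so it has a finite filtration with semisimple quotients. An admissible semisimple representation has finite length, so $R/R^V$ is not admissible. The pushout of $X/R^V$ along this embedding is the required extension.

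Conversely, suppose an extension of $W$ by $V^{\oplus \bbN}$ contains a finitely generated non-admissible $E'$. We may assume that $E'$ maps onto $W$, and choose $X$ mapping onto $E'$. The resulting map $R \to V^{\oplus\bbN}$ has non-admissible image, so its coordinates span an infinite-dimensional subspace of $\Hom_G(R,V)$.
\end{proof}

\begin{propn}\label{prop:generic}
Over the field $k_1 = k_L(t_1,t_2,\dots)$, there is an irreducible admissible representation $\pi$ of $H$ such that $\Ext^1_H(\pi,\pi)$ is infinite-dimensional.
\end{propn}

\begin{proof}
We glue generically and then differentiate.

\step{1} Let $\Omega_0$ be adapted over $k_L$, and put $\Omega = \Omega_0 \otimes k_1$. Let $\mathfrak{a} \subset \End_I(\Omega)$ be the ideal of endomorphisms which kill $\Omega^{I_1}$. It has finite codimension. The terms of the $I$-socle filtration of $\Omega_0$ are finite-dimensional, exhaust $\Omega_0$, and are stable under $\End_I(\Omega_0)$. Choosing bases along this filtration, we find $h_1, h_2, \dots \in \End_I(\Omega_0)$ such that each vector is killed by almost all $h_i$ and
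\[
\mathfrak{a} = \Big\{ \sum_{i \geq 1} c_i h_i : c_i \in k_1 \Big\},
\]
where infinite sums are allowed. The endomorphism $g = 1 + \sum_i t_i h_i$ is the identity on $\Omega^{I_1}$, so it is injective. It preserves the socle filtration, so it is bijective.

Let $\Omega_g$ be $\Omega$ with the same action of $K$ and with $\kappa \in K'$ acting by $g\kappa g^{-1}$. The action of $K'$ on $\Omega^{I_1}$ is unchanged, so $\Omega_g$ is adapted. Let $\pi \subset \Omega_g$ be any irreducible subrepresentation.

\step{2} Let $\partial$ be a derivation of $k_1$ over $k_L$, acting on $\Omega_0 \otimes k_1$ through the second factor. On $\Omega_g$, the additive operator $\partial$ commutes with $K$, and $\nabla = g \circ \partial \circ g^{-1}$ commutes with $K'$. Both satisfy the Leibniz rule for scalar multiplication, and
\[
\partial - \nabla = u_\partial, \qquad\text{where } u_\partial = \Big( \sum_i \partial(t_i) h_i \Big) g^{-1} \in \mathfrak{a}.
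\]
Let $\mathrm{pr} : \Omega_g \to \Omega_g/\pi$ be the projection. By the Leibniz rule, $\mathrm{pr} \circ \partial|_\pi$ and $\mathrm{pr} \circ \nabla|_\pi$ are $k_1$-linear. Thus
\[
\mathrm{pr} \circ u_\partial|_\pi \in \Hom_K(\pi,\Omega_g/\pi) + \Hom_{K'}(\pi,\Omega_g/\pi).
\]
By \eqref{conn}, the class of $u_\partial|_\pi$ in $\Ext^1_H(\pi,\Omega_g)$ maps to zero in $\Ext^1_H(\pi,\Omega_g/\pi)$. It therefore comes from $\Ext^1_H(\pi,\pi)$.

\step{3} The values $\partial(t_i)$ can be prescribed arbitrarily, so $u_\partial$ runs through all of $\mathfrak{a}$. Both maps
\[
\End_I(\Omega_g) \longrightarrow \Hom_I(\pi,\Omega_g) \longrightarrow \Ext^1_H(\pi,\Omega_g)
\]
are surjective. So the image of $\Ext^1_H(\pi,\pi)$ has finite codimension in $\Ext^1_H(\pi,\Omega_g)$, which is infinite-dimensional by Lemma \ref{lem:ext}.
\end{proof}

We can now pass to general groups and coefficient fields.

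\begin{thm}\label{mainthm}
Let $k$ be any field of characteristic $p$, and suppose $\bG$ satisfies $(*)$. Then there is an exact sequence of smooth representations of $G$ over $k$,
\[
0 \longrightarrow V^{\oplus \bbN} \longrightarrow E \longrightarrow W \longrightarrow 0,
\]
in which $V$ and $W$ are admissible and $E$ is not locally admissible. If $k$ is algebraically closed and of infinite transcendence degree over $\bbF_p$, then $V$ and $W$ can be chosen irreducible.
\end{thm}

\begin{proof}
Let $\mathbf{P} = \mathbf{M}\mathbf{N}$ and $L$ be as in $(*)$. The natural homomorphism $M \to H$ is open, has image of finite index, and kills the center of $M$. For a representation $A$ of $H$, put $\cI(A) = \Ind_P^G A$, where $P$ acts through $M \to H$.

\step{1} The functor $\cI$ is exact, and it commutes with direct sums because $P \backslash G$ is compact. For an open pro-$p$ subgroup $U \subset G$ we have
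\[
\cI(A)^U \cong \bigoplus_{x \in P \backslash G / U} A^{P \cap xUx^{-1}} .
\]
The sum is finite, and each $P \cap xUx^{-1}$ acts through an open pro-$p$ subgroup of $H$. So $\cI(A)$ is admissible if and only if $A$ is.

\step{2} We check that $\cI(A)$ is finitely generated if $A$ is. Choose generators $a_1, \dots, a_r$ of $A$ over $M$. Let $N^-$ be the unipotent radical of the opposite parabolic subgroup. The functions supported on $PN^-$ form the space $C_c^\infty(N^-,A)$. This space generates $\cI(A)$, since the translates of $PN^-$ cover $G$.

For a compact open subgroup $N_0 \subset N^-$ and $a \in A$, let $f_{N_0,a}$ be the function on $N^-$ with value $a$ on $N_0$ and $0$ elsewhere. For $m \in M$ we have $m f_{N_0,a} = f_{mN_0m^{-1},ma}$. Choose $z$ in the center of $M$ contracting $N^-$. Since $z$ acts trivially on $A$, the vectors $z^n m f_{N_0,a_i}$ have value $ma_i$ on arbitrarily small subgroups. Their $N^-$-translates span $C_c^\infty(N^-,A)$. So for any fixed $N_0$, the vectors $f_{N_0,a_i}$ generate $\cI(A)$.

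Together with Step 1, this shows that if $A$ is not locally admissible, then neither is $\cI(A)$.

\step{3} Proposition \ref{prop:isotypic} gives a sequence of the required form for $H$ over $k_L$. Restrict scalars to $\bbF_p$ and then extend them to $k$. These operations preserve finite generation, admissibility and non-admissibility. Applying $\cI$ proves the first assertion.

\step{4} Under the hypotheses of the second assertion, $k$ contains a copy of $k_1$. By Proposition \ref{prop:generic} and Lemma \ref{lem:crit}, there is an irreducible admissible $\pi$ over $k_1$ with an extension by $\pi^{\oplus\bbN}$ which is not locally admissible. Put $\tau = \cI(\pi \otimes_{k_1} k)$. By Steps 1 and 2, $\tau$ has an extension by $\tau^{\oplus \bbN}$ which is not locally admissible.

The representation $\tau$ has finite length. Indeed, finite length of admissible representations is preserved by extension of scalars \cite[Thm. I.1]{HV}, by restriction to a subgroup of finite index, and by parabolic induction \cite{AHHV}. Lemma \ref{lem:crit} now shows that $\Ext^1_G(\tau,\tau)$ is infinite-dimensional. Hence so is $\Ext^1_G(W,V)$ for some irreducible subquotients $V$ and $W$ of $\tau$. A second application of Lemma \ref{lem:crit} completes the proof.
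\end{proof}

\section{A non-fullness result}

We return to the maps \eqref{comp}. In degree one, \eqref{comp} is injective, and its image consists of the classes of those extensions whose middle term is locally admissible.

\begin{thm}\label{thm:nonfull}
Let $k$ be any field of characteristic $p$, and suppose $\bG$ satisfies $(*)$. For example, $\bG$ may be any split group other than a torus over $F \neq \bbQ_p$. Then there are an irreducible admissible $\pi$ and a locally admissible $V$ such that
\[
\Ext^1_{G,\ladm}(\pi,V) \longrightarrow \Ext^1_G(\pi,V)
\]
is not surjective. In particular, the functor $D^b(\Rep_k^{\ladm}(G)) \to D^b(\Rep_k(G))$ is not full. Moreover, some injective object of $\Rep^{\ladm}_k(G)$ is not injective in $\Rep_k(G)$.
\end{thm}

\begin{proof}
Take $E$ as in Theorem \ref{mainthm}, and let $V \subsetneq E$ be its largest locally admissible subrepresentation. Then $E/V$ is a nonzero quotient of $W$, so it contains an irreducible admissible $\pi$. The preimage $E'$ of $\pi$ in $E$ is not locally admissible, by maximality of $V$. This proves the first two assertions.

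Embed $V$ in an injective object $V'$ of $\Rep_k^{\ladm}(G)$. The pushout of $E'$ is an extension of $\pi$ by $V'$ containing $E'$. It is not locally admissible, so it does not split.
\end{proof}

For $\PGL_2$ we get a complete description of when the two theories agree.

\begin{cor}\label{cor:pgl2}
Let $k$ be algebraically closed, let $G = \PGL_2(F)$, and let $\pi$ be an irreducible admissible representation of $G$. The maps \eqref{comp} are bijective for all $i$ and all locally admissible $V$ if and only if $F = \bbQ_p$ or $\pi$ is not supersingular. The category $\Rep^{\ladm}_k(G)$ is closed under extensions in $\Rep_k(G)$ if and only if $F = \bbQ_p$.
\end{cor}

\begin{proof}
Take $L = F$. Non-supersingular irreducible representations are finitely presented by the classification of \cite{BL}, and so are the supersingular ones when $F = \bbQ_p$, by \cite{Bre}. With the theorem of Schraen and Wu, this shows that the condition on $F$ and $\pi$ says exactly that $\pi$ is finitely presented. If it fails, then Proposition \ref{prop:fp} shows that \eqref{comp} is not surjective for $i = 1$ and some $V$.

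Suppose $\pi$ is finitely presented. It suffices to show that $\Ext^i_G(\pi,V') = 0$ for $i \geq 1$ and every injective object $V'$ of $\Rep_k^{\ladm}(G)$. For $i = 1$ this follows from Proposition \ref{prop:fp}. For $i \geq 2$ we argue as in \cite{EP}. By Lemma \ref{lem:glue}(ii) with $A = B$, any admissible $A \subset V'$ embeds in an admissible $\Omega'$ which is injective over $K$ and $K'$. The inclusion $A \subset V'$ factors through $\Omega'$. Passing to the limit over $A$ gives $\Ext^1_J(Z,V') = 0$ for $J \in \{K,K'\}$ and all finite-dimensional $Z$. So $V'$ is injective over $K$ and $K'$, and the vanishing follows from the remark after \eqref{conn}.

If $F \neq \bbQ_p$, closure under extensions fails by Theorem \ref{mainthm}. Conversely, if it fails, the argument for Theorem \ref{thm:nonfull} produces an irreducible admissible $\pi$ for which \eqref{comp} is not surjective in degree one. By the first assertion this forces $F \neq \bbQ_p$.
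\end{proof}

\begin{rmk}
The representation $V$ in Theorem \ref{thm:nonfull} is necessarily non-admissible, since admissible representations are closed under extensions. We have not treated \eqref{comp} in higher degrees for two admissible representations of a general group. Our method does not apply to split groups over $\bbQ_p$, which do not satisfy $(*)$. It also does not decide Emerton's conjecture on derived ordinary parts \cite[Conj. 3.7.2]{Em2}. It does show that, under $(*)$, this conjecture cannot be deduced from the smooth version in \cite{HMS} by proving that injective objects stay injective.
\end{rmk}

\end{document}
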